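\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\bd}{\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\tmu}{\tilde{\mu}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Opp}{Opp}
\DeclareMathOperator{\E}{E}

\title[Measures of maximal entropy for CAT(0) spaces]{The measures of maximal entropy for locally CAT(0) spaces that are noncompact or of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

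\begin{document}

\begin{abstract}
We determine all measures of maximal entropy for the geodesic flow on the quotient of a proper CAT(0) space by a non-elementary discrete group with a rank one element and finite critical exponent.
For compact, geodesically complete quotients we also remove the rank one hypothesis, under a condition on the de~Rham factors that is often automatic.
If there is no Euclidean factor, the ergodic measures of maximal entropy then form a torus, up to a finite group, and we compute its dimension.
\end{abstract}

\maketitle

\section{Introduction}

Suppose a group $\G$ acts properly discontinuously by isometries on a proper $\CAT(0)$ space $X$, with critical exponent $\delta_\G$.
The geodesic flow acts on the space $SX$ of unit-speed geodesic lines and descends to $\G \backslash SX$.
Ricks \cite{ricks-entropy} showed that the Bowen--Margulis measure is the only measure of maximal entropy for this flow, provided that the action is free and cocompact, $X$ is geodesically complete, and $\G$ has a rank one axis.
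Our first theorem drops freeness, cocompactness and geodesic completeness.
Our second drops freeness and the rank one axis.

The lines parallel to a geodesic $v$ fill out a product $C \times \R$, and the \emph{width} of $v$ is the diameter of $C$.
If the width is finite, the line over the circumcenter of $C$ is called \emph{central}.
An isometry is \emph{rank one} if it translates a geodesic of finite width.

\begin{maintheorem} \label{main rank one}
Let $\G$ act properly discontinuously by isometries on a proper $\CAT(0)$ space $X$.
Assume that $\G$ contains a rank one isometry, is not virtually cyclic, and has $\delta_\G < \infty$.
\begin{enumerate}
\item[(a)] The entropies of the flow-invariant probability measures on $\G \backslash SX$ have supremum $\delta_\G$.
\item[(b)] The supremum is attained if and only if the Bowen--Margulis measure $m$ is finite.
It is then attained exactly by those measures which become $m/\|m\|$ when each geodesic is replaced by the central geodesic parallel to it.
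\item[(c)] If $m$ is finite, the measure of maximal entropy is unique if and only if some geodesic of width zero has both endpoints in the limit set of $\G$.
\end{enumerate}
\end{maintheorem}

The condition in (c) holds in the setting of \cite{ricks-entropy}, by \cite{ricks-mixing}.
It fails for the product of a tree and an interval.

Now let $\G$ act geometrically (that is, also cocompactly), and let $X$ be geodesically complete.
We consider the following condition.
\begin{enumerate}
\item[$(*)$] Each irreducible de~Rham factor of $X$ admits a geometric action of some group.
\end{enumerate}
It is automatic if $X$ is irreducible, if $X$ is a Riemannian manifold, or if no factor of $X$ is a line or a symmetric space (Lemma~\ref{star}).

Say that an irreducible factor is of \emph{lattice type} if it is a Euclidean building of dimension at least two, or a tree in which all distances between branch points lie in some $c\Z$.
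The model flat of such a factor contains a lattice $Q_i$, namely the translations in the affine Weyl group, or $c\Z$.
It also contains a vector $\varrho_i$, the gradient of the exponential growth rate (see \S\ref{factors}); for a tree, $\varrho_i$ is the volume entropy.
Let $n(X)$ be the number of independent rational linear relations among the coordinates of $(\varrho_i)_i$ in a basis of $\prod_i Q_i$.

\begin{maintheorem} \label{main higher rank}
Let $\G$ act geometrically on a proper, geodesically complete $\CAT(0)$ space $X$ which satisfies $(*)$ and is not a Euclidean space.
\begin{enumerate}
\item[(a)] The maximal entropy on $\G \backslash SX$ is $\delta_\G$, and it is attained.
There is a measure $J$ on $\bd X \times \bd X$ such that an invariant probability measure has maximal entropy if and only if the distribution of its endpoints is equivalent to $J$.
\item[(b)] Suppose $X$ has no Euclidean factor.
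For a finite index subgroup of $\G$, the ergodic measures of maximal entropy are the parallel translates of any one of them, and they form a torus of dimension $n(X)$.
For $\G$ itself, the measure of maximal entropy is unique if and only if $n(X) = 0$.
\end{enumerate}
\end{maintheorem}

For example, on a product of regular trees with unit edges and degrees $q_i + 1 \ge 3$, uniqueness holds exactly when the integers $q_i$ are multiplicatively independent.
For an irreducible Bruhat--Tits building of dimension $k \ge 2$, the vector $\varrho_i$ spans a rational line, so $n(X) = k-1$ and uniqueness always fails.

Theorem~\ref{main rank one} is modelled on the theorem of Otal and Peign\'e \cite{otal-peigne} for manifolds of pinched negative curvature.
The closest earlier result is due to F.~Liu and X.~Liu \cite{liu-liu}.
They treat complete Riemannian manifolds of nonpositive curvature having a closed geodesic with no parallel normal Jacobi field, and their construction of unstable partitions uses the smooth structure.
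For geodesically complete $\CAT(-1)$ spaces, see Dilsavor and Thompson \cite{dilsavor-thompson}.
Cavallucci \cite{cavallucci} proves the variational principle for a class of Gromov hyperbolic spaces, leaving open the case of arbitrary torsion.
Theorem~\ref{main higher rank} extends Knieper's uniqueness theorems for compact rank one manifolds \cite{knieper98} and compact locally symmetric spaces \cite{knieper05}.
It uses the recent rank rigidity theorem of Cavallucci, Lytchak and Stadler \cite{cls}, though only to list the possible factors of $X$.

Both theorems come from a single criterion for maximal entropy, Theorem~\ref{criterion}, whose proof uses no hyperbolicity.
Its counting argument descends from Knieper's \cite{knieper98}, as adapted in \cite{ricks-entropy}.
Coding by returns to a compact set, sampled at long time steps, is also used in \cite{liu-liu} to exclude singular measures.
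The density argument in Lemma~\ref{equivalence} is in the spirit of Sullivan \cite{sullivan}.
The semigroups in Proposition~\ref{variational} follow Bishop--Jones \cite{bishop-jones} and Yang \cite{yang}, and the use of cross-ratios follows Babillot \cite{babillot}.

One might hope that, for every discrete group, all measures of entropy $\delta_\G$ have equivalent endpoint distributions.
Section~\ref{example} shows that this is false.
We do not know whether $(*)$ or geodesic completeness can be omitted from Theorem~\ref{main higher rank}(a).
Note that $(*)$ can fail only if $X$ has both a singular factor and a Euclidean or symmetric one.

\section{Entropy of the geodesic flow}

STANDING HYPOTHESIS:
Throughout, $\G$ acts properly discontinuously by isometries on a proper $\CAT(0)$ space $X$.
We fix $o \in X$ and assume that
\[\delta_\G = \limsup_{r \to \infty} \frac1r \log \#\{\g \in \G : d(o,\g o) \le r\} < \infty.\]

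\subsection{The space of geodesics}

Balls $B(x,R)$ are closed.
We give $SX$ the proper metric $d(v,w) = \sup_t e^{-|t|} d(v(t),w(t))$, and write $g^t$ for the geodesic flow and $\E(v) = (v^-,v^+) \in \bd X \times \bd X$ for the endpoints of $v$.
The functions $d(v(t),w(t))$ and $d(g^t v, g^t w)$ are convex in $t$.
Hence the first is nonincreasing if $v^+ = w^+$, nondecreasing if $v^- = w^-$, and constant if $\E(v) = \E(w)$.

Let $\pi \colon SX \to \Omega = \G \backslash SX$ be the projection, and let $\mc M$ be the set of flow-invariant Borel probability measures on $\Omega$.
Each $\mu \in \mc M$ lifts to a Radon measure $\tmu$ on $SX$, invariant under $\G$ and the flow, by
\[\int f \, d\tmu = \int \sum_{\g \in \G} f(\g v) \, d\mu(\G v).\]
Note that $\tmu(K) \ge \mu(\pi K)$.
The \emph{endpoint distribution} of $\mu$ is $\E_* \tmu$.
It need not be $\sigma$-finite, and only its null sets will matter.

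Write $h(\mu)$ for the entropy of $g^1$ with respect to $\mu$.
The entropy of $g^t$ is then $|t| h(\mu)$, and $h(\mu)$ is the average of the entropies of the ergodic components of $\mu$.
If $\mu$ is ergodic for the flow, it is ergodic for $g^t$ for all but countably many $t$ \cite{pugh-shub}.

\subsection{Coding by group elements}

For a compact set $K \subset SX$ and $\tau \ge 0$, put
\[\G_K(\tau) = \{\g \in \G : g^\tau K \cap \g K \neq \varnothing\}.\]
For each $s > \delta_\G$ we have $\#\G_K(\tau) = O(e^{s\tau})$.

Fix $\mu \in \mc M$, a time $t > 0$, and a compact set $K$ such that $Y = \pi K$ has positive measure.
Let $T = g^t$, and choose a Borel section $\sigma \colon Y \to K$ of $\pi$.
For almost every $y \in Y$ the first return time $r(y) \ge 1$ of $T$ to $Y$ is defined.
Let $c(y)$ be the first element of $\G$, in some fixed enumeration, such that
\[g^{t r(y)} \sigma(y) = c(y) \, \sigma(T^{r(y)} y).\]
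Thus $c(y) \in \G_K(t r(y))$.
For $y \notin Y$ put $r(y) = 0$ and $c(y) = \star$.
Kac's lemma gives $\int r \, d\mu \le 1$.
If $j < k$ and $T^j y, T^k y \in Y$, then
\begin{equation} \label{product}
g^{t(k-j)} \sigma(T^j y) = c(T^j y) \cdots c(T^{k-1} y) \, \sigma(T^k y),
\end{equation}
where the symbols $\star$ are omitted from the product.
We write $H(\cdot)$ for the Shannon entropy of a random variable on $(\Omega,\mu)$.

\begin{lemma} \label{code entropy}
Suppose $s \ge 0$, $C \ge 1$, and $\#\G_K(\tau) \le C e^{s\tau}$ for all $\tau \ge 0$.
Let $B \subset \G$ have at most $\epsilon e^{st}$ elements, where $0 < \epsilon \le 1$, and let $p$ be the measure of the set $G = \{r = 1, \ c \in B\}$.
Then
\[H(c) \le st + \log 8C + p \log \epsilon.\]
\end{lemma}

\begin{proof}
Comparing the law of $r$ with the weights $2^{-j-1}$, $j \ge 0$, gives $H(r) \le \log 4$.
Given $r$ and $1_G$, the symbol $c$ takes at most $C e^{str}$ values, and on $G$ it takes at most $\epsilon C e^{str}$ values.
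So $H(c) \le \log 4 + \log 2 + \int (\log C + str) \, d\mu + p \log \epsilon$.
\end{proof}

\begin{lemma} \label{code generates}
If $T$ is ergodic, then $t \, h(\mu) \le H(c)$.
\end{lemma}

\begin{proof}
Let $\mc Q$ be a finite Borel partition of $\Omega$, and let $\alpha > 0$.
Choose a compact subset of each atom of $\mc Q$ so that these subsets have total measure greater than $1 - \alpha$.
Their mutual distances exceed some $\epsilon > 0$.
Choose a finite Borel partition $\mc D$ of $Y$ such that $\sigma(D)$ has diameter less than $\epsilon$ for each $D \in \mc D$.

Given $N$ and $y$, let $k_-$ and $k_+$ be the first and last $k \in [0,N)$ with $T^k y \in Y$, if there are any.
Let $W_N(y)$ record the symbols $c(T^k y)$ for $0 \le k < N$, together with the atoms of $\mc D$ containing $T^{k_-} y$ and $T^{k_+} y$.
Then $H(W_N) \le N H(c) + O(1)$.

Suppose $W_N(y) = W_N(y')$.
Then $y$ and $y'$ have the same $k_\pm$.
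By \eqref{product}, the flow lines of $\sigma(T^{k_-} y)$ and $\sigma(T^{k_-} y')$ are $\epsilon$-close at times $0$ and $t(k_+ - k_-)$, and by convexity they are $\epsilon$-close in between.
So for $k_- \le k \le k_+$, the value of $W_N$ singles out at most one of our compact sets that can contain $T^k y$.
We can therefore guess the $\mc Q$-atom of $T^k y$ from $W_N(y)$, with probability of error at most $\alpha + \mu\{k \notin [k_-,k_+]\}$.

Almost every orbit meets $Y$, so the average of these bounds over $0 \le k < N$ tends to $\alpha$.
Fano's inequality and concavity now give
\[h_\mu(T,\mc Q) \le H(c) - \alpha \log \alpha - (1-\alpha) \log (1-\alpha) + \alpha \log \#\mc Q\]
for small $\alpha$.
Let $\alpha \to 0$ and take the supremum over $\mc Q$.
\end{proof}

\begin{corollary} \label{upper bound}
Suppose $\mu$ is ergodic, $\tmu(K) > 0$, and $\#\G_K(\tau) = O(e^{s\tau})$ with $s \ge 0$.
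Then $h(\mu) \le s$.
In particular, $h(\mu) \le \delta_\G$ for all $\mu \in \mc M$.
\end{corollary}

\begin{proof}
Apply the two lemmas with $B = \varnothing$, and let $t \to \infty$ through ergodic times.
The last claim follows by ergodic decomposition.
\end{proof}

Lower bounds for entropy will come from the next lemma.

\begin{lemma} \label{few elements}
Let $\mu \in \mc M$ and $s > h(\mu)$.
There are a compact set $K \subset SX$ and $p > 0$ such that, for each large integer $N$, some $B \subset \G$ satisfies
\[\#B \le e^{sN} \quad \text{and} \quad \mu\bigl(\pi(K \cap g^{-N} BK)\bigr) \ge p.\]
\end{lemma}

\begin{proof}
Choose $s' \in (h(\mu),s)$, and then $K$ so large that $p = 1 - s'/s - 2\mu(\Omega \smallsetminus Y)$ is positive.
Take $t = 1$.
Lemma~\ref{code entropy} shows $H(c) < \infty$.
So for large $N$, the partition into cylinders defined by $c, c \circ T, \dots, c \circ T^{N-1}$ has entropy at most $s'N$.
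By Markov's inequality, the cylinders of measure at least $e^{-sN}$ have total measure at least $1 - s'/s$.
There are at most $e^{sN}$ of them.
For each, multiply its symbols, and let $B$ be the set of products.
If $y \in Y \cap T^{-N} Y$ lies in one of these cylinders, then $\sigma(y) \in K \cap g^{-N} BK$ by \eqref{product}.
\end{proof}

\section{Shadows} \label{shadows}

\subsection{Measures}

For $\xi \in \bd X$ let $b_\xi(x,y) = \lim_{z \to \xi} [d(x,z) - d(y,z)]$.
A \emph{conformal density} of dimension $\delta \ge 0$ is a family $(\nu_x)_{x \in X}$ of nonzero finite measures on $\bd X$ satisfying $\g_* \nu_x = \nu_{\g x}$ and $d\nu_x / d\nu_y (\xi) = e^{-\delta b_\xi(x,y)}$.

Let $\mc G = \E(SX)$.
For $(\xi,\eta) \in \mc G$ put $\beta_x(\xi,\eta) = b_\xi(x,p) + b_\eta(x,p)$, where $p$ is any point on any geodesic from $\xi$ to $\eta$.
Then $0 \le \beta_x(\xi,\eta) \le 2 d(x,p)$.
The \emph{geodesic current}
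\[dJ(\xi,\eta) = e^{\delta \beta_x(\xi,\eta)} \, d\nu_x(\xi) \, d\nu_x(\eta) \quad \text{on } \mc G\]
is independent of $x$, and so is $\G$-invariant.
It gives finite measure to the set of pairs joined through any given ball.

The \emph{shadow} $\pr_\xi(x,R)$ is the compact set of all $\eta \in \bd X$ joined to $\xi$ by a geodesic that meets $B(x,R)$.
Put $\Opp(\xi) = \bigcup_R \pr_\xi(o,R)$.

STANDING HYPOTHESIS:
In Sections~\ref{shadows} and~\ref{maximal entropy}, $(\nu_x)$ is a conformal density of dimension $\delta$ carried by a closed $\G$-invariant set $\Lambda \subseteq \bd X$, and there are $R_0, \ell > 0$ such that
\begin{equation} \tag{V} \label{V}
\nu_o\bigl(\pr_\xi(o,R_0) \cap \pr_{\xi'}(o,R_0)\bigr) \ge \ell \quad \text{for all } \xi,\xi' \in \Lambda.
\end{equation}
We write $S_\Lambda$ for the set of geodesics with both endpoints in $\Lambda$.

\subsection{Counting}

Given a compact set $K \subset SX$, we always let $R$ denote a number such that $v(0) \in B(o,R)$ for all $v \in K$.

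\begin{lemma} \label{shadow upper}
For compact $K$ there is a constant $C$ such that, for all $t \ge 0$ and $\g \in \G$,
\[\nu_o \{v^+ : v \in K \cap g^{-t} \g K\} \le C e^{-\delta t}.\]
\end{lemma}

\begin{proof}
Each such $v$ has $b_{v^+}(o,\g o) \ge t - 2R$, and $\|\nu_{\g o}\| = \|\nu_o\|$.
\end{proof}

For $v \in SX$, $\rho > 0$ and $a \le b$, define
\[D_\rho(v;a,b) = \{\E(w) : w \in SX, \ d(v(\tau),w(\tau)) \le \rho \text{ for all } \tau \in [a,b]\},\]
and let $D_\rho(K;a,b) = \bigcup_{v \in K} D_\rho(v;a,b)$.

\begin{lemma} \label{tubes}
Let $K \subset SX$ be compact and $\rho > 0$.
\begin{enumerate}
\item[(i)] The sets $D_\rho(K;-t,t)$, $t \ge 0$, are compact, have finite $J$-measure, and decrease to $\E(K)$ as $t \to \infty$.
\item[(ii)] There is a constant $M$ with the following property.
Suppose $a \le 0 \le b$, and $v_j \in K$ satisfy $g^a v_j \in \g_j^- K$ and $g^b v_j \in \g_j^+ K$, where the pairs $(\g_j^-,\g_j^+)$ are distinct.
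Then no point lies in more than $M$ of the sets $D_\rho(v_j;a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The geodesics $w$ involved have $w(0) \in B(o,R+\rho)$, which gives compactness and finite measure.
If a pair lies in all the sets, a limit produces $v \in K$ and a geodesic with that pair of endpoints staying within $\rho$ of $v$ for all time.
So the pair is $\E(v)$.

(ii) If the sets for $v_j$ and $v_k$ meet, then two geodesics with the same endpoints stay within $\rho$ of $v_j$ and $v_k$, respectively, on $[a,b]$.
Their distance is constant, and is at most $2\rho + 2R$ at time $0$.
Hence $d(\g_j^\pm o, \g_k^\pm o) \le 4\rho + 4R$, and the claim follows from proper discontinuity.
\end{proof}

\begin{lemma}[cf.\ Lemma 5.1 of \cite{knieper98}] \label{count}
Let $K \subset S_\Lambda$ be compact, and put $\rho = 3(R + R_0)$.
There is a constant $C$ such that, whenever $a \le 0 \le b$, the number of pairs $(\g^-,\g^+)$ for which some $v \in K$ has $g^a v \in \g^- K$ and $g^b v \in \g^+ K$ is at most
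\[C e^{\delta(b-a)} J(D_\rho(K;a,b)).\]
\end{lemma}

\begin{proof}
Fix such a pair and such a $v$, and put $x = \g^- o$ and $y = \g^+ o$.
Let $\xi \in \Lambda \cap \pr_{v^+}(x,R_0)$, and choose a geodesic $u$ from $\xi$ to $v^+$ with $u(a) \in B(x,R_0)$.
Then $d(u(\tau),v(\tau)) \le R + R_0$ for $\tau \ge a$.
Let $\eta \in \pr_\xi(y,R_0)$, and choose $w$ from $\xi$ to $\eta$ with $w(b) \in B(y,R_0)$.
Then $d(w(\tau),u(\tau)) \le 2(R + R_0)$ for $\tau = b$, hence for $\tau \le b$.
Thus $(\xi,\eta) \in D_\rho(v;a,b)$.

By \eqref{V} and equivariance, these $\xi$ form a set of $\nu_x$-measure at least $\ell$.
For each of them, $\nu_x(\pr_\xi(y,R_0)) \ge \ell e^{-\delta d(x,y)}$.
Since $\beta_x \ge 0$, we get
\[J(D_\rho(v;a,b)) \ge \ell^2 e^{-\delta(b - a + 2R)}.\]
Sum over the pairs, using Lemma~\ref{tubes}(ii).
\end{proof}

\section{Maximal entropy} \label{maximal entropy}

\begin{lemma} \label{singular}
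Let $\mu \in \mc M$ be ergodic and carried by $S_\Lambda$.
Then $h(\mu) \le \delta$.
If $\E_* \tmu$ is not absolutely continuous with respect to $J$, then $h(\mu) < \delta$.
\end{lemma}

\begin{proof}
For compact $K \subset S_\Lambda$, Lemma~\ref{count} with $a = 0$ gives $C \ge 1$ such that $\#\G_K(\tau) \le C e^{\delta \tau}$ for all $\tau \ge 0$.
So $h(\mu) \le \delta$ by Corollary~\ref{upper bound}.

Now suppose some $J$-null Borel set has positive $\E_* \tmu$-measure.
The union of its $\G$-translates is $J$-null, and has full $\E_* \tmu$-measure by ergodicity.
So we can choose $K$ with $J(\E(K)) = 0$ and $\mu(Y) > 9/10$, where $Y = \pi K$.

For $t > 0$, let $B_t$ be the set of products $(\g^-)^{-1} \g^+$, over the pairs counted in Lemma~\ref{count} with $a = -t/2$ and $b = t/2$.
That lemma and Lemma~\ref{tubes}(i) give $\#B_t = o(e^{\delta t})$.

Code with $T = g^t$, and let $y \in Y \cap g^{-t/2} Y \cap g^{-t} Y$; this set has measure at least $7/10$.
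Then $r(y) = 1$, and $v = \g g^{t/2} \sigma(y)$ lies in $K$ for some $\g \in \G$.
We have $g^{-t/2} v \in \g K$ and $g^{t/2} v \in \g c(y) K$, so $c(y) \in B_t$.
Given $\epsilon \in (0,1)$, Lemmas~\ref{code entropy} and~\ref{code generates} therefore show that
\[t \, h(\mu) \le \delta t + \log 8C + \tfrac{7}{10} \log \epsilon\]
for all large ergodic times $t$.
Since $C$ does not depend on $\epsilon$ or $t$, a small $\epsilon$ gives $h(\mu) < \delta$.
\end{proof}

\begin{lemma} \label{converse}
If $\mu \in \mc M$ and $\E_* \tmu \ll J$, then $h(\mu) \ge \delta$.
\end{lemma}

\begin{proof}
Suppose $h(\mu) < s < \delta$.
The sets $K_N = K \cap g^{-N} BK$ of Lemma~\ref{few elements} have $\tmu(K_N) \ge p$.
By Lemma~\ref{shadow upper}, $(\nu_o \otimes \nu_o)(\E(K_N)) = O(e^{(s-\delta)N})$, which tends to $0$.
This is impossible, because the finite measure $\E_*(\tmu|_K)$ is absolutely continuous with respect to $\nu_o \otimes \nu_o$.
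\end{proof}

\begin{lemma} \label{equivalence}
If $\mu \in \mc M$ and $\E_* \tmu \ll J$, then $J \ll \E_* \tmu$, and $J$ is ergodic under $\G$.
\end{lemma}

\begin{proof}
Being a countable sum of finite measures, $\E_* \tmu$ has a density with respect to $J$, with values in $[0,\infty]$.
Let $W \subseteq \mc G$ be the set where the density is positive; we may take it to be Borel and $\G$-invariant.
We must show that $W$ has full $J$-measure.

Fix $\rho > 0$ and consider the $\G$-invariant Borel function
\[\psi(v) = \nu_{v(0)} \{\eta \in \pr_{v^-}(v(0),\rho) : (v^-,\eta) \notin W\}.\]
We claim that $\psi = 0$ almost everywhere for $\tmu$.
If not, there are $\epsilon > 0$ and a compact set $K$ with $\tmu(K) > 0$, $\E(K) \subseteq W$, and $\psi > \epsilon$ on $K$.
Put $K_t = K \cap g^{-t} \G K$.

Fix $t > 0$ and $\xi \in \bd X$.
Let $F$ be the set of $\g \in \G$ such that some $v_\g \in K$ has $v_\g^- = \xi$ and $g^t v_\g \in \g K$.
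By Lemma~\ref{shadow upper},
\[\nu_o\{\eta : (\xi,\eta) \in \E(K_t)\} \le C e^{-\delta t} \, \#F.\]
For $\g \in F$, let $N_\g = \{\eta \in \pr_\xi(v_\g(t),\rho) : (\xi,\eta) \notin W\}$.
Since $\psi(g^t v_\g) > \epsilon$, we have $\nu_o(N_\g) \ge \epsilon e^{-\delta(t+R)}$.
By convexity,
\[\{\xi\} \times N_\g \subseteq D_\rho(v_\g;-t,t) \smallsetminus \E(K).\]
In particular, Lemma~\ref{tubes}(ii) with $a = 0$ shows that no point lies in more than $M$ of the sets $N_\g$.
Combining these estimates and integrating over $\xi$ gives
\[(\nu_o \otimes \nu_o)(\E(K_t)) \le C M e^{\delta R} \epsilon^{-1} \, (\nu_o \otimes \nu_o)\bigl(D_\rho(K;-t,t) \smallsetminus \E(K)\bigr).\]
The right side tends to $0$ by Lemma~\ref{tubes}(i).
Absolute continuity then forces $\tmu(K_t) \to 0$.
But $\tmu(K_t) \ge \mu(\pi K \cap g^{-t} \pi K)$, which does not tend to $0$, by the mean ergodic theorem.
This proves the claim.

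Let $W^-$ be the set of $\xi$ such that $(\xi,\eta) \in W$ for $\nu_o$-almost every $\eta \in \Opp(\xi)$.
The claim, for all integers $\rho$, says that $\xi \in W^-$ for $J$-almost every $(\xi,\eta) \in W$.
With Fubini's theorem, this gives $1_W(\xi,\eta) = 1_{W^-}(\xi)$ for $J$-almost every pair.
Reversing time gives a set $W^+$ with $1_W(\xi,\eta) = 1_{W^+}(\eta)$ almost everywhere.
So for almost every $\xi$, the function $1_{W^+}$ equals the constant $1_{W^-}(\xi)$ almost everywhere on $\Opp(\xi)$.
By \eqref{V}, any two sets $\Opp(\xi)$ and $\Opp(\xi')$ with $\xi,\xi' \in \Lambda$ meet in positive measure.
Hence $1_{W^-}$ is almost everywhere constant, and the constant is $1$ because $J(W) > 0$.
Thus $J \ll \E_* \tmu$.

Finally, let $W'$ be an invariant Borel set with $J(W') > 0$.
Then $\pi(\E^{-1} W')$ is flow-invariant and has positive $\mu$-measure.
Applying what we have proved to the normalized restriction of $\mu$ shows that $W'$ has full $J$-measure.
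\end{proof}

The three lemmas, with ergodic decomposition, give our criterion.

\begin{theorem} \label{criterion}
Assume \eqref{V}, and let $\mu \in \mc M$ be carried by $S_\Lambda$.
Then $h(\mu) \le \delta$, with equality if and only if $\E_* \tmu \ll J$.
When equality holds, $\E_* \tmu$ is equivalent to $J$, and $J$ is ergodic.
\end{theorem}

\section{Rank one groups}

STANDING HYPOTHESIS:
In this section $\G$ is not virtually cyclic, and $\phi \in \G$ is a rank one isometry with attracting and repelling points $\phi^+$ and $\phi^-$.

\subsection{Rank one geodesics}

\begin{lemma}[Lemmas III.3.1 and III.3.3 of \cite{ballmann}] \label{ballmann}
If $v \in SX$ has finite width, there are $R > 0$ and neighborhoods $U^\pm$ of $v^\pm$ in $\overline X$ such that each point of $U^-$ is joined to each point of $U^+$ by a geodesic, and all such geodesics meet $B(o,R)$.
As $n \to \infty$, the maps $\phi^{\pm n}$ converge to $\phi^\pm$ uniformly on compact subsets of $\overline X \smallsetminus \{\phi^\mp\}$.
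\end{lemma}

It follows that the set $\mc G_1$ of endpoint pairs of geodesics of finite width is open in $\bd X \times \bd X$.
Taking limits of geodesics shows that, on $\mc G_1$, the width is upper semicontinuous and $\beta_o$ is continuous.

If $\g \in \G$ fixes $\phi^+$, then $\phi^{-n} \g \phi^n o$ stays bounded for $n \ge 0$.
So $\g$ commutes with a power of $\phi$ and preserves the parallel set of its axis.
The stabilizer of that set is virtually cyclic, so the orbit $\G \phi^+$ is infinite.
Likewise $\G \phi^-$ is infinite.
Also, $\G$ acts minimally on its limit set \cite{hamenstadt}.

Fix $R$ and disjoint closed neighborhoods $U^\pm$ of $\phi^\pm$ as in Lemma~\ref{ballmann}.

\begin{lemma} \label{V rank one}
Any two points of $\bd X$ can be moved by a single element of $\G$ into any given neighborhood of $\phi^-$, and likewise for $\phi^+$.
Every conformal density satisfies \eqref{V} with $\Lambda = \bd X$.
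\end{lemma}

\begin{proof}
Given $\xi,\xi'$, choose $\g$ with $\g^{-1} \phi^+ \notin \{\xi,\xi'\}$.
Then $\phi^{-n} \g \xi$ and $\phi^{-n} \g \xi'$ tend to $\phi^-$.
The case of $\phi^+$ is symmetric.
In particular the translates of $U^+$ cover $\bd X$, so each has positive $\nu_o$-measure.
By compactness there is a finite set $F \subset \G$ such that each pair $\xi,\xi'$ lies in $f U^-$ for some $f \in F$.
Then $\pr_\xi(fo,R)$ and $\pr_{\xi'}(fo,R)$ both contain $\bd X \cap f U^+$.
\end{proof}

\subsection{The variational principle}

\begin{proposition} \label{variational}
We have $\sup_{\mu \in \mc M} h(\mu) = \delta_\G$.
\end{proposition}

\begin{proof}
The upper bound is Corollary~\ref{upper bound}.
For the lower bound, consider the semigroup
\[\mc S = \{\g \in \G : \g(U^+ \cup \{o\}) \subseteq U^+ \text{ and } \g^{-1}(U^- \cup \{o\}) \subseteq U^-\}.\]

We first show that $\mc S$ has growth exponent $\delta_\G$.
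If $\g^{-1} o \in U^-$ and $x \in U^+$, then the geodesic from $o$ to $\g x$ meets $B(\g o,R)$.
By the definition of the cone topology, $\g x \in U^+$ as soon as $\g o$ is close enough to $\phi^+$.
The same holds with the signs exchanged.
So there are open neighborhoods $V^\pm$ of $\phi^\pm$ such that $\g \in \mc S$ whenever $\g o \in V^+$ and $\g^{-1} o \in V^-$.

By Lemma~\ref{V rank one}, there is a finite set $F \subset \G$ such that $F^{-1} V^+$ and $F^{-1} V^-$ each cover $\bd X$.
Any sequence of distinct elements of $\G$ has a subsequence with $\g_n o \to \xi$ and $\g_n^{-1} o \to \xi'$.
Choose $f,f' \in F$ with $f\xi \in V^+$ and $f'\xi' \in V^-$; then $f \g_n f'^{-1} \in \mc S$ for large $n$.
Hence $F^{-1} \mc S F$ contains all but finitely many elements of $\G$, and $\mc S$ has exponent $\delta_\G$.

Let $0 < s < \delta_\G$.
For arbitrarily large $L > 4R$ we can now find a set $\mc A \subset \mc S$, with $\#\mc A \ge e^{sL}$, whose elements satisfy $L \le d(o,\g o) \le L + 1$ and move $o$ to points more than $4R + 1$ apart.
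For $\omega \in \mc A^\Z$, define $z_k \in \G$ by $z_0 = 1$ and $z_{k+1} = z_k \omega_k$.
If $i < j < k$, then $z_j^{-1} z_i o \in U^-$ and $z_j^{-1} z_k o \in U^+$, so
\begin{equation} \label{aligned}
[z_i o, z_k o] \text{ meets } B(z_j o,R).
\end{equation}
If $k \ge 2$ and two sequences $\omega,\omega'$ give the same $z_k$, then \eqref{aligned} shows $d(\omega_0 o, \omega_0' o) \le 4R+1$, so $\omega_0 = \omega_0'$.
By induction, $z_k$ determines $\omega_0, \dots, \omega_{k-1}$.

By \eqref{aligned}, $d(o,z_k o) \to \infty$ as $|k| \to \infty$, and the segments $[z_{-k} o, z_k o]$ subconverge to a line passing within $R$ of every $z_j o$.
So $z_{\pm k} o$ converge to points $\xi^\pm \in \bd X$, and $z_j^{-1} \xi^\pm \in U^\pm$ for all $j$.
Let $v_\omega$ be the central geodesic from $\xi^-$ to $\xi^+$.
Let $v_\omega(t_j)$ be its nearest point to $z_j o$, with the parametrization chosen so that $t_0 = 0$.
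Then $d(v_\omega(t_j), z_j o) \le R$.
The ray from $z_j o$ to $\xi^+$ stays within $R$ of $g^{t_j} v_\omega$ and meets $B(z_{j+1} o,R)$.
It follows that
\[0 < L - 4R \le t_{j+1} - t_j \le L + 1.\]
Also $g^{t_1} v_\omega = z_1 v_{\omega'}$, where $\omega'$ is the shift of $\omega$.
Thus $(\omega,t) \mapsto \pi(g^t v_\omega)$ is a Borel factor map from the suspension flow over $\mc A^\Z$ with roof $t_1$.
Let $\mu \in \mc M$ be the image of the suspension of the uniform Bernoulli measure.

Let $s' > h(\mu)$, and take $K$, $p$, $N$ and $B$ from Lemma~\ref{few elements}, with $\#B \le e^{s'N}$.
Suppose $0 \le t < t_1$ and $\pi(g^t v_\omega) \in \pi(K \cap g^{-N} BK)$.
Choose $k$ with $t_k \le t + N < t_{k+1}$, so that $k \ge N/(L+1) - 1$.
Since $v_\omega(t)$ and $v_\omega(t+N)$ are at bounded distance from $o$ and $z_k o$, we have $z_k \in F' B F'$, for a finite set $F'$ independent of $N$.
Each $z_k$ is uniformly distributed on $(\#\mc A)^k$ elements.
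Therefore
\[p \le C e^{s'N} \sum_{k \ge N/(L+1) - 1} (\#\mc A)^{-k},\]
with $C$ independent of $N$.
Letting $N \to \infty$ gives $s' \ge sL/(L+1)$.
So $h(\mu) \ge sL/(L+1)$, which can be made arbitrarily close to $\delta_\G$.
\end{proof}

\subsection{Uniqueness}

Fix a conformal density of dimension $\delta_\G$ carried by the limit set, as given by Patterson's construction.
By minimality its support is the whole limit set.

The map $v \mapsto (\E(v), b_{v^+}(o,v(0)))$ is a Borel isomorphism from the set of central geodesics onto $\mc G_1 \times \R$.
Under it, the product of $J|_{\mc G_1}$ and Lebesgue measure becomes a nonzero Radon measure $\tilde m$ on $SX$, invariant under $\G$ and the flow.
The \emph{Bowen--Margulis measure} $m$ is the corresponding measure on $\Omega$; compare \cite{ricks-mixing,link}.

For $v$ of finite width, let $z(v)$ be the central geodesic parallel to $v$ with $b_{v^+}(v(0),z(v)(0)) = 0$.
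The Borel map $z$ commutes with $\G$ and with the flow.

\begin{lemma} \label{width}
If $m$ is finite, then the width is $J$-almost everywhere equal to a constant $w_0 < \infty$.
Moreover, $w_0 = 0$ if and only if some geodesic of width zero has both endpoints in the limit set.
\end{lemma}

\begin{proof}
By Lemma~\ref{equivalence}, $J$ is ergodic.
Since $J(\mc G_1) > 0$, the first claim follows.
If $w_0 = 0$, almost every geodesic is as required.
Conversely, given one such geodesic, upper semicontinuity shows that for each $\epsilon > 0$ the pairs of width less than $\epsilon$ have positive $J$-measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main rank one}]
Part (a) is Proposition~\ref{variational}.
By Lemma~\ref{V rank one}, Theorem~\ref{criterion} applies to every $\mu \in \mc M$.

(b) If $m$ is finite and $z_* \mu = m/\|m\|$, then $\E_* \tmu \ll J$, so $h(\mu) = \delta_\G$.
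This includes $\mu = m/\|m\|$.
Conversely, suppose $h(\mu) = \delta_\G$.
Then $\E_* \tmu$ is equivalent to $J$, and $J$ is ergodic.
So $\mc G_1$ has full measure, and $z_* \mu \in \mc M$ is defined.
Its lift is a flow-invariant Radon measure carried by the central geodesics, hence is the product of a $\sigma$-finite measure $J'$ on $\mc G_1$ and Lebesgue measure.
The measure $J'$ is $\G$-invariant and equivalent to $J$, so it is a constant multiple of $J$.
Thus $m$ is finite and $z_* \mu = m/\|m\|$.

(c) If $w_0 = 0$, then $z$ is almost everywhere the identity for every measure of maximal entropy, and (b) gives uniqueness.
Suppose $w_0 > 0$.
Let $P \subset SX \times SX$ be the closed set of pairs $(v,w)$ with $d(v(t),w(t)) = w_0/2$ for all $t$ and $b_{v^+}(v(0),w(0)) = 0$.
The first projection $\G \backslash P \to \Omega$ is proper, and its image has full $m$-measure.
Lift $m/\|m\|$ by a Borel section, and average the lift along the flow over $[0,T]$.
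These averages all project to $m/\|m\|$, so they are tight.
Any limit as $T \to \infty$ is an invariant lift of $m/\|m\|$.
Its second marginal $\mu$ satisfies $z_* \mu = m/\|m\|$ and is carried by geodesics that are not central.
So $\mu$ is a second measure of maximal entropy.
\end{proof}

\section{Higher rank}

STANDING HYPOTHESIS:
In this section $\G$ acts geometrically, and $X$ is geodesically complete.

\subsection{The factors} \label{factors}

There is a de~Rham decomposition $X = \R^k \times X_1 \times \dots \times X_n$, with each $X_i$ irreducible and not a line, and isometries of $X$ permute the factors \cite{foertsch-lytchak}.

\begin{lemma} \label{star}
Condition $(*)$ holds if $X$ is a Riemannian manifold, or if $k = 0$ and no $X_i$ is a symmetric space.
\end{lemma}

\begin{proof}
By Caprace and Monod \cite{cm-structure,cm-discrete}, each $X_i$ is either a symmetric space or has totally disconnected isometry group.
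Symmetric spaces admit geometric actions \cite{borel}.
A totally disconnected Lie group is discrete, which settles the case of manifolds.
In the other case, a finite index subgroup of $\G$ maps onto a cocompact lattice in $\prod_j \Isom X_j$.
Choose compact open subgroups $U_j \le \Isom X_j$.
The lattice meets the open subgroup $\Isom X_i \times \prod_{j \neq i} U_j$ in a cocompact lattice, and this acts geometrically on $X_i$.
\end{proof}

We need two results about a single factor.
In both, $\G'$ acts geometrically on a proper, geodesically complete, irreducible $\CAT(0)$ space $X'$ that is not a line or a point.

\begin{theorem}[Cavallucci--Lytchak--Stadler \cite{cls}] \label{rank rigidity}
Either $\G'$ contains a rank one isometry, or $X'$ is a symmetric space of noncompact type or a Euclidean building, of rank at least two.
\end{theorem}

\begin{theorem}[Ricks \cite{ricks-mixing}] \label{ricks}
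Suppose $\G'$ contains a rank one isometry.
Then $X'$ contains a geodesic of width zero.
Unless $X'$ is a tree with all edge lengths in some $c\Z$, the cross-ratios
\[\beta_o(\xi,\eta) + \beta_o(\xi',\eta') - \beta_o(\xi,\eta') - \beta_o(\xi',\eta),\]
taken over quadruples for which the four pairs lie in $\mc G_1$, generate a dense subgroup of $\R$.
\end{theorem}

From now on assume $(*)$ and $n \ge 1$.
Write $o_i$ for the $X_i$-coordinate of $o$; in a building we take it to be a special vertex, and in a tree a branch point.
To each $X_i$ we attach the following data:
\begin{itemize}
\item a Euclidean space $A_i$, with a closed cone $A_i^+$ and an involution $\iota$;
\item a distance function $\kappa_i \colon X_i \times X_i \to A_i^+$, which is $1$-Lipschitz in each variable;
\item an $\iota$-fixed vector $\varrho_i$ in the interior of $A_i^+$, of length $\delta_i$;
\item a finite index subgroup $G_i \le \Isom X_i$, a compact set $\Lambda_i \subseteq \bd X_i$, and a $G_i$-equivariant conformal density $\nu^i$ of dimension $\delta_i$ with support $\Lambda_i$.
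\end{itemize}

\emph{Rank one factors.}
Suppose a group $\G_i$ acts geometrically on $X_i$ with a rank one isometry.
It is not virtually cyclic, since $X_i$ is geodesically complete and not a line.
Take $A_i = \R$, $A_i^+ = [0,\infty)$, $\iota = \mathrm{id}$, $\kappa_i = d$, $\varrho_i = \delta_{\G_i} > 0$, $G_i = \Isom X_i$ and $\Lambda_i = \bd X_i$.
We obtain $\nu^i$ from Patterson's construction, replacing the sum over a discrete group by an integral against Haar measure on $G_i$, as in \cite{burger-mozes}.

\emph{Higher rank factors.}
By Theorem~\ref{rank rigidity}, each remaining $X_i$ is a symmetric space or a building.
We give a building its canonical thick structure \cite[\S4.9]{kleiner-leeb}; it is then a locally finite regular affine building.
Let $A_i$ be the model flat, $A_i^+$ the Weyl chamber, $\iota$ the opposition involution, and $\kappa_i$ the vector-valued distance.
Let $G_i$ be the group of type-preserving isometries.

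For a symmetric space, $\varrho_i$ is the sum of the positive roots, with multiplicity.
For a building, it is defined by requiring that, for $a \in Q_i \cap A_i^+$, exactly $e^{\langle \varrho_i,a \rangle}$ alcoves lie at Weyl distance $a$ from a given alcove.
In both cases $\varrho_i$ is a combination of the positive roots with positive, Weyl-invariant weights, so it is regular and $\iota$-fixed.

Let $\Lambda_i$ be the set of boundary points of type $\varrho_i/\delta_i$; there is one in each chamber at infinity.
Let $\nu^i$ be the family of harmonic measures on the space of chambers.
Their Radon--Nikodym derivatives are given by the Poisson kernel, which says exactly that they are conformal of dimension $\delta_i$ on $\Lambda_i$.
See \cite{helgason} for symmetric spaces and \cite[Theorem 3.17]{parkinson} for buildings; in a building we extend the family from special vertices to all points by the conformality formula.

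\medskip
Let $Z_i$ be the set of geodesics in $X_i$ with endpoints in $\Lambda_i$.
The group $A_i$ acts continuously on $Z_i$, commuting with $G_i$ and preserving endpoints.
In rank one the action is the geodesic flow.
In higher rank it is translation within the unique maximal flat containing the geodesic, where the chamber of $v^+$ is identified with $A_i^+$.

\begin{lemma} \label{factor properties}
Each factor has the following properties.
\begin{enumerate}
\item[(i)] For all $\epsilon, R > 0$, the set $\{y : |\kappa_i(o_i,y) - a| \le R\}$ is covered by $O(e^{\langle \varrho_i,a \rangle + \epsilon |a|})$ unit balls, uniformly in $a \in A_i^+$.
\item[(ii)] The density $\nu^i$ satisfies \eqref{V} on $\Lambda_i$.
\item[(iii)] For almost every pair with respect to the current of $\nu^i$, the group $A_i$ is transitive on the geodesics joining that pair.
\end{enumerate}
\end{lemma}

\begin{proof}
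In rank one, (i) follows from the definition of $\delta_{\G_i}$, and (ii) from Lemma~\ref{V rank one}.
The Bowen--Margulis measure of $\G_i$ is finite by cocompactness, so (iii) follows from Lemma~\ref{width} and Theorem~\ref{ricks}.

In higher rank, (i) follows from the formula for volume in polar coordinates \cite{helgason}, or for the cardinality of vector spheres \cite{parkinson}.
Part (iii) holds for every pair, because the parallel set of a regular geodesic is a single flat.
For (ii), any two chambers of a thick spherical building have a common opposite chamber \cite[3.30]{tits}.
Opposition is an open condition, and the distance from $o_i$ to the flat through two opposite chambers is locally bounded.
Since $\nu^i$ has full support, \eqref{V} holds for $(\xi,\xi')$ near any given pair.
Compactness of $\Lambda_i \times \Lambda_i$ makes the constants uniform.
\end{proof}

\subsection{Maximal entropy in products}

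Let $\G_0$ be a finite index normal subgroup of $\G$ that preserves every factor and acts on $X_i$ through $G_i$.
The map $\G_0 \backslash SX \to \G \backslash SX$ is the quotient by a finite group, so it preserves entropy.
A measure downstairs has a lift upstairs with the same $\tmu$, up to scale.
The ergodic measures downstairs correspond to the $\G/\G_0$-orbits of ergodic measures upstairs.
It therefore suffices to prove Theorem~\ref{main higher rank} for $\G_0$, since the quotient of a torus by a finite group is a point only if the torus is.
We assume $\G = \G_0$ for the rest of this section.

Put $A = \prod A_i$, $\varrho = (\varrho_i)$ and $\delta = |\varrho|$.
A point $(x,(v_i))$ of $\R^k \times \prod Z_i$ defines the geodesic
\[t \mapsto \bigl(x, \ v_1(\delta_1 t/\delta), \ \dots, \ v_n(\delta_n t/\delta)\bigr).\]
The endpoints of these geodesics lie in a copy $\Lambda \subseteq \bd X$ of $\prod \Lambda_i$, and $S_\Lambda = \R^k \times \prod Z_i$.
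The group $A$ acts on $S_\Lambda$ by \emph{parallel translation}, commuting with $\G$, and $g^t$ is the translation by $t\varrho/\delta$.

For $\xi = (\xi_i) \in \Lambda$ we have $\delta b_\xi = \sum \delta_i b_{\xi_i}$.
So $\nu = \bigotimes \nu^i$ is a conformal density of dimension $\delta$.
It satisfies \eqref{V}, because each $\nu^i$ does.
Let $J$ be its current, which is the product of the currents of the factors.
Call a pair in $\Lambda \times \Lambda$ \emph{simple} if each $A_i$ is transitive on the (nonempty) set of geodesics joining its $i$th components.
Then $J$-almost every pair is simple.

\begin{proof}[Proof of Theorem~\ref{main higher rank}(a)]
Let $\kappa$ be the vector whose components are the $\kappa_i$ and the distance in $\R^k$.
Extend $\varrho$ by zero in the additional coordinate.
By Lemma~\ref{factor properties}(i),
\begin{equation} \label{directional}
\#\{\g \in \G : |\kappa(o,\g o) - a| \le R\} = O(e^{\langle \varrho,a \rangle + \epsilon |a|})
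\end{equation}
for all $\epsilon, R > 0$.
Summing over a net of values of $a$ gives $\delta_\G \le \delta$.

The geodesics joining a simple pair form a principal homogeneous space for $\R^k \times A$.
Integrate Haar measure on these spaces against $J$.
The result is a nonzero Radon measure on $S_\Lambda$, invariant under $\G$ and the flow.
Its quotient is finite by cocompactness, and after normalization has entropy $\delta$ by Theorem~\ref{criterion}.
By Corollary~\ref{upper bound}, $\delta = \delta_\G$ is the maximal entropy.

Each $v \in SX$ has a unit vector $u(v)$ with $\kappa(v(0),v(t)) = t u(v)$ for $t \ge 0$.
This vector is invariant under $\G$ and the flow, so for an ergodic $\mu$ it is almost everywhere a constant $u$.
Choose a compact set $K$ with $\tmu(K) > 0$ on which $u(v) = u$.
Every $\g \in \G_K(\tau)$ has $|\kappa(o,\g o) - \tau u| \le 2R$.
So \eqref{directional} and Corollary~\ref{upper bound} give $h(\mu) \le \langle \varrho,u \rangle$.
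If $h(\mu) = \delta$, then $u = \varrho/\delta$, which means that $\mu$ is carried by $S_\Lambda$.
By ergodic decomposition, every measure of maximal entropy is carried by $S_\Lambda$.
So is every measure with $\E_* \tmu \ll J$.
Theorem~\ref{criterion} completes the proof.
\end{proof}

\subsection{The torus}

Assume now that $k = 0$.
Fix an ergodic measure of maximal entropy $\mu$, and let $H \le A$ be its stabilizer.
This is a closed subgroup containing $\R\varrho$.

Call $v \in S_\Lambda$ \emph{typical} if $\E(v)$ is simple and $\pi v$ is recurrent and generic for $\mu$, in both forward and backward time.
Almost every geodesic is typical for $\tmu$, so $J$-almost every pair is joined by a typical geodesic.
If $v$ is typical and $a \in A$, then $av$ is recurrent and generic for $a\mu$ in both directions, because $A$ acts continuously on the compact space $\G \backslash S_\Lambda$.
Consequently, if $av$ is generic for $\mu$ in even one direction, then $a \in H$ and $av$ is typical.

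\begin{lemma} \label{orbit}
The ergodic measures of maximal entropy are exactly the measures $a\mu$, $a \in A$.
\end{lemma}

\begin{proof}
Each $a\mu$ is isomorphic to $\mu$.
Let $\mu'$ be any ergodic measure of maximal entropy.
Its endpoint distribution is equivalent to $J$, so some geodesic $v'$ generic for $\mu'$ has the same endpoints as a typical geodesic $v$.
Then $v' = av$ for some $a \in A$, and $\mu' = a\mu$.
\end{proof}

To compute $H$ we use the vector-valued Busemann cocycle $B_\eta(x,y) \in A$, for $\eta \in \Lambda$.
Its component in a rank one factor is $b_{\eta_i}$.
In a higher rank factor it is the vector whose inner product with each unit vector $u \in A_i^+$ is the Busemann cocycle of the point of type $u$ in the chamber of $\eta_i$.
For $v \in S_\Lambda$ put
\[s^+(v) = B_{v^+}(o,v(0)), \qquad s^-(v) = -\iota B_{v^-}(o,v(0)).\]
Then $s^\pm(av) = s^\pm(v) + a$, and the difference $\Theta(v^-,v^+) = s^+(v) - s^-(v)$ depends only on the endpoints.
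In a rank one factor, $\Theta$ is $\beta_o$.

Let $\mc O \subseteq \Lambda \times \Lambda$ be the set of pairs whose components are opposite in each higher rank factor and lie in $\mc G_1$ in each rank one factor.
It is open, and $\Theta$ is continuous on it.
When all four pairs lie in $\mc O$, define the \emph{cross-ratio}
\[[\xi,\xi',\eta,\eta'] = \Theta(\xi,\eta) + \Theta(\xi',\eta') - \Theta(\xi,\eta') - \Theta(\xi',\eta).\]
It does not depend on $o$.

\begin{lemma} \label{cross-ratios}
Every cross-ratio lies in $H$.
\end{lemma}

\begin{proof}
We first show that if $v$ is typical and $w \in S_\Lambda$ has $w^+ = v^+$ and $s^+(w) = s^+(v)$, then $d(v(t),w(t)) \to 0$ as $t \to +\infty$.
We may work in one factor.
In a symmetric space the two forward rays differ by an element of the horospherical group of the chamber of $v^+$, and in a building they eventually coincide.
In a rank one factor, recurrence gives isometries $f_j$ and times $t_j \to \infty$ with $f_j g^{t_j} v \to v$.
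A subsequence of $f_j g^{t_j} w$ converges to a geodesic $w'$ at constant distance $\lim_t d(v(t),w(t))$ from $v$, with $b_{v^+}(v(0),w'(0)) = 0$.
Since $v$ has width zero, $w' = v$, so this limit is $0$.
The same argument applies in backward time, with $s^-$ in place of $s^+$.

Now suppose each of the four pairs of a quadruple is joined by a typical geodesic.
Start with a typical $v_1$ from $\xi$ to $\eta$.
Define $v_2, v_3, v_4, v_5$, with endpoints $(\xi',\eta)$, $(\xi',\eta')$, $(\xi,\eta')$, $(\xi,\eta)$ respectively, by
\[s^+(v_2) = s^+(v_1), \quad s^-(v_3) = s^-(v_2), \quad s^+(v_4) = s^+(v_3), \quad s^-(v_5) = s^-(v_4).\]
If $v_j$ is typical, then $v_{j+1}$ is generic for $\mu$ in one direction, by the first paragraph.
It is also a translate of a typical geodesic, so it is typical.
Hence $v_5 = a v_1$ with $a \in H$, and
\[a = s^+(v_5) - s^+(v_1) = [\xi,\xi',\eta,\eta'].\]
By Fubini's theorem, this applies to $\nu_o^{\otimes 4}$-almost every quadruple whose four pairs lie in $\mc O$.
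The support of $\nu_o$ is $\Lambda$, the cross-ratio is continuous, and $H$ is closed, so the lemma follows.
\end{proof}

\begin{lemma} \label{lower H}
If $X_i$ is of lattice type, then $H$ contains a finite index subgroup of $Q_i$.
Otherwise $H$ contains $A_i$.
\end{lemma}

\begin{proof}
Taking $\xi_j = \xi_j'$ for all $j \neq i$ shows that $H$ contains the cross-ratios of $X_i$ alone.
In a tree, twice the length of any edge between branch points is a cross-ratio.
With Theorem~\ref{ricks}, this settles the rank one factors.

Let $X_i$ have higher rank, and let $\alpha$ be a simple root.
The parallel set of a wall of type $\ker \alpha$ splits as $\ker \alpha \times Y_\alpha$, where $Y_\alpha$ is a rank one symmetric space or a thick tree.
Let $\tau$ be the face of $A_i^+$ in $\ker \alpha$.
Each $\zeta \in \bd Y_\alpha$ determines two chambers $c^\pm(\zeta)$ of this parallel set, which contain $\pm\tau$ and point toward $\zeta$.
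For $\zeta \neq \zeta'$ the chambers $c^-(\zeta)$ and $c^+(\zeta')$ are opposite.
With the basepoint in the parallel set, the splitting gives
\[\Theta(c^-(\zeta),c^+(\zeta')) = \beta_o(\zeta,\zeta') \, \alpha/|\alpha|,\]
where $\beta_o$ is computed in $Y_\alpha$.
So $H$ contains $x \alpha/|\alpha|$ for every cross-ratio $x$ of $Y_\alpha$.

In the symmetric case $Y_\alpha$ contains a hyperbolic plane, so $x$ takes all real values.
In the building case we can take $x$ to be twice the distance between adjacent parallel walls, and then $x\alpha/|\alpha|$ is a nonzero element of $Q_i$.
The simple roots form a basis of $A_i$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main higher rank}(b)]
Let $H_0$ be the smallest closed subgroup of $A$ that contains $\R\varrho$, contains $Q_i$ for each factor of lattice type, and contains $A_i$ for each other factor.
By Kronecker's theorem, $A/H_0$ is a torus of dimension $n(X)$.
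By Lemma~\ref{lower H}, $H$ contains a finite index subgroup of $H_0$.

For $\g \in \G$ we have $s^+(\g v) = s^+(v) + B_{\g v^+}(o,\g o)$.
In a factor of lattice type, $o_i$ and $\g o_i$ are special vertices of the same type, or branch points, so the last term has its $i$th component in $Q_i$.
Hence $s^+$ induces a continuous, flow-invariant, $A$-equivariant map $\G \backslash S_\Lambda \to A/H_0$.
By ergodicity this map is $\mu$-almost everywhere constant, and equivariance then shows $H \le H_0$.

Thus $H$ has finite index in $H_0$, and $A/H$ is a torus of dimension $n(X)$.
By Lemma~\ref{orbit}, $a \mapsto a\mu$ is a continuous bijection, hence a homeomorphism, from $A/H$ onto the set of ergodic measures of maximal entropy.
\end{proof}

\section{An example} \label{example}

For a group that is neither rank one nor cocompact, two measures of maximal entropy may have unrelated endpoints.

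\begin{proposition}
There is a discrete group $\G$ of isometries of $\mathbb H^2 \times \mathbb H^2$ with two ergodic measures of entropy $\delta_\G > 0$ whose endpoint distributions are mutually singular.
\end{proposition}

\begin{proof}
Use the upper half-plane model, with $o = (i,i)$.
Let $\lambda = 3 + 2\sqrt2$, and let $\G$ consist of the maps
\[(z_1,z_2) \mapsto (\lambda^n z_1 + u, \ \lambda^{-n} z_2 + \bar u), \qquad n \in \Z, \ u \in \Z[\sqrt2],\]
where $\bar u$ is the Galois conjugate of $u$.
This group acts freely, properly and cocompactly on the hypersurface $N = \{(x_1 + ie^s, x_2 + ie^{-s})\}$, and preserves the volume $dx_1 \, dx_2 \, ds$.

A point $z = x + iy$ at distance at most $D$ from $i$ satisfies $x^2 \le 2y e^D$.
So the part of $N$ where $d(i,z_1) \le D_1$ and $d(i,z_2) \le D_2$ has volume $O(D_1 e^{(D_1 + D_2)/2})$.
The set $N \cap B(o,r)$ is covered by $O(r^2)$ such parts with $D_1 + D_2 \le \sqrt2 \, r + 2$.
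Hence $\delta_\G \le 1/\sqrt2$.

The geodesics $t \mapsto (x_1 + ie^{s + t/\sqrt2}, x_2 + ie^{-s - t/\sqrt2})$ form an invariant subset of $SX$ homeomorphic to $N$.
On its quotient, the flow is the suspension of a toral automorphism of entropy $\log \lambda$, with constant roof $\sqrt2 \log \lambda$.
So the normalized volume is ergodic and has entropy $1/\sqrt2$, and $\delta_\G = 1/\sqrt2$ by Corollary~\ref{upper bound}.
Reversing all the geodesics gives a second ergodic measure with the same entropy.
The forward endpoints have components $(\infty,x_2)$ for the first measure and $(x_1,\infty)$ for the second, so the endpoint distributions are carried by disjoint sets.
\end{proof}

\begin{thebibliography}{99}

\bibitem{babillot}
M.~Babillot, \emph{On the mixing property for hyperbolic systems}, Israel J. Math. \textbf{129} (2002), 61--76.

\bibitem{ballmann}
W.~Ballmann, \emph{Lectures on spaces of nonpositive curvature}, DMV Seminar, vol.~25, Birkh\"auser, 1995.

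\bibitem{bishop-jones}
C.~J. Bishop and P.~W. Jones, \emph{Hausdorff dimension and Kleinian groups}, Acta Math. \textbf{179} (1997), 1--39.

\bibitem{borel}
A.~Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology \textbf{2} (1963), 111--122.

\bibitem{burger-mozes}
M.~Burger and S.~Mozes, \emph{CAT$(-1)$-spaces, divergence groups and their commensurators}, J. Amer. Math. Soc. \textbf{9} (1996), 57--93.

\bibitem{cm-structure}
P.-E. Caprace and N.~Monod, \emph{Isometry groups of non-positively curved spaces: structure theory}, J. Topol. \textbf{2} (2009), 661--700.

\bibitem{cm-discrete}
P.-E. Caprace and N.~Monod, \emph{Isometry groups of non-positively curved spaces: discrete subgroups}, J. Topol. \textbf{2} (2009), 701--746.

\bibitem{cavallucci}
N.~Cavallucci, \emph{Otal--Peign\'e's theorem for Gromov-hyperbolic spaces}, arXiv:2412.10801.

\bibitem{cls}
N.~Cavallucci, A.~Lytchak, and S.~Stadler, \emph{Rank rigidity for Hadamard spaces}, preprint (2026), arXiv:2612.31289.

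\bibitem{dilsavor-thompson}
C.~Dilsavor and D.~J. Thompson, \emph{Gibbs measures for geodesic flow on CAT$(-1)$ spaces}, arXiv:2309.03297.

\bibitem{foertsch-lytchak}
T.~Foertsch and A.~Lytchak, \emph{The de Rham decomposition theorem for metric spaces}, Geom. Funct. Anal. \textbf{18} (2008), 120--143.

\bibitem{hamenstadt}
U.~Hamenst\"adt, \emph{Rank-one isometries of proper CAT$(0)$-spaces}, Contemp. Math. \textbf{501} (2009), 43--59.

\bibitem{helgason}
S.~Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem{kleiner-leeb}
B.~Kleiner and B.~Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. IH\'ES \textbf{86} (1997), 115--197.

\bibitem{knieper98}
G.~Knieper, \emph{The uniqueness of the measure of maximal entropy for geodesic flows on rank $1$ manifolds}, Ann. of Math. (2) \textbf{148} (1998), 291--314.

\bibitem{knieper05}
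G.~Knieper, \emph{The uniqueness of the maximal measure for geodesic flows on symmetric spaces of higher rank}, Israel J. Math. \textbf{149} (2005), 171--183.

\bibitem{link}
G.~Link, \emph{Hopf--Tsuji--Sullivan dichotomy for quotients of Hadamard spaces with a rank one isometry}, Discrete Contin. Dyn. Syst. \textbf{38} (2018), 5577--5613.

\bibitem{liu-liu}
F.~Liu and X.~Liu, \emph{Measures of maximal entropy for geodesic flows on noncompact manifolds of nonpositive curvature}, preprint (2026), arXiv:2610.37439.

\bibitem{otal-peigne}
J.-P. Otal and M.~Peign\'e, \emph{Principe variationnel et groupes kleiniens}, Duke Math. J. \textbf{125} (2004), 15--44.

\bibitem{parkinson}
J.~Parkinson, \emph{Spherical harmonic analysis on affine buildings}, Math. Z. \textbf{253} (2006), 571--606.

\bibitem{pugh-shub}
C.~Pugh and M.~Shub, \emph{Ergodic elements of ergodic actions}, Compositio Math. \textbf{23} (1971), 115--122.

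\bibitem{ricks-mixing}
R.~Ricks, \emph{Flat strips, Bowen--Margulis measures, and mixing of the geodesic flow for rank one CAT$(0)$ spaces}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 939--970.

\bibitem{ricks-entropy}
R.~Ricks, \emph{The unique measure of maximal entropy for a compact rank one locally CAT$(0)$ space}, Discrete Contin. Dyn. Syst. \textbf{41} (2021), 507--523, arXiv:1906.06311.

\bibitem{sullivan}
D.~Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES \textbf{50} (1979), 171--202.

\bibitem{tits}
J.~Tits, \emph{Buildings of spherical type and finite BN-pairs}, Lecture Notes in Math., vol.~386, Springer, 1974.

\bibitem{yang}
W.~Yang, \emph{Statistically convex-cocompact actions of groups with contracting elements}, Int. Math. Res. Not. (2019), no.~23, 7259--7323.

\end{thebibliography}

\end{document}
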